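# Two-loop four-graviton amplitude in compactified eleven-dimensional supergravity to all orders in momenta

Claude

*Autonomous unpublished manuscript*

**Abstract**

We obtain a closed formula for every term in the low-energy expansion of the two-loop four-graviton amplitude of eleven-dimensional supergravity on a circle. Apart from the ten-dimensional supergravity amplitude, it consists of threshold terms linear in the one-loop coefficients of Russo and Tseytlin and local terms bilinear in them. The formula fixes the scales of the threshold logarithms and shows that ζ(3) is the only odd zeta value generated by the Kaluza–Klein modes. We evaluate it at order $D^{14}\mathcal R^4$, the first order beyond existing results. On a 2-torus, the same rational functions give the sources of the Poisson equations for all local terms.

## 1. Introduction

Loops of $D=11$ supergravity on a circle of radius $R$ describe type IIA string theory at strong coupling. The one-loop four-graviton amplitude contains the string $\zeta(3)\mathcal R^4$ term [1]. Russo and Tseytlin [2] found its complete expansion in momenta: each local term is proportional to a zeta value on the circle, and to an Eisenstein series on a 2-torus. Having all orders made it possible to draw conclusions about every $D^{2k}\mathcal R^4$ interaction [3].

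Less is known at two loops. The integrand was constructed in [4]. Its compactification was studied at order $D^4\mathcal R^4$ in [5] and at order $D^6\mathcal R^4$ in [6]. The most complete treatment we know of is that of Green, Russo and Vanhove [7]. It proceeds order by order up to $D^{12}\mathcal R^4$ and leaves the scales of the threshold logarithms undetermined. Here we find the two-loop amplitude on the circle to all orders, including these scales. The main result is eq. (3.17).

A closed form exists for a simple reason. The two-loop graphs consist of three lines joining two vertices, and when one line shrinks to zero length the Kaluza–Klein sum splits into two one-loop sums. Integration by parts relates the amplitude to this boundary of the Schwinger parameter space. In dimensional regularisation no other boundary contributes, and the operator to be inverted is triangular in a suitable basis.

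Several ingredients come from earlier work. The integration by parts is the method of [6,7]. The Laplace eigenfunctions which it involves were studied by Zagier (see [7,8]), and Poisson equations for their lattice sums on a 2-torus were derived in [9]. Davydychev, Navarrete and Schröder [10] proved that every massless bosonic two-loop vacuum sum-integral on a circle reduces to products of one-loop ones. Their theorem implies that products of two zeta functions must appear. We determine which products occur in the supergravity amplitude, find their coefficients at arbitrary order, and combine them with the non-local terms.

Section 2 fixes the notation and explains which part of the result is independent of the short-distance completion. The circle amplitude is derived in Section 3.1 and evaluated in ten dimensions in Section 3.2. The torus is treated in Section 3.3. Section 4 concerns the string interpretation.

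## 2. Higher order corrections and their dependence on the radius

Consider the theory with $d$ non-compact dimensions and a lattice of Kaluza–Klein momenta $p$. The external gravitons have $d$-dimensional momenta and polarisations. We set

$$s=-(k_1+k_2)^2,\quad t=-(k_1+k_4)^2,\quad u=-(k_1+k_3)^2,\quad \sigma_n=s^n+t^n+u^n .$$

The supergravity amplitude is

$$\mathcal M=\mathcal M_{\rm tree}\big[1+stu\,(\lambda A_1+\lambda^2A_2+\dots)\big],\qquad \lambda=\frac{\kappa_d^2}{(4\pi)^{d/2}} .\tag{2.1}$$

Here $A_1$ is the sum of the three scalar boxes [11], and [4]

$$A_2=\sum_{\rm cyc}s^2\big[I^{P}(s,t)+I^{P}(s,u)+I^{NP}(s,t)+I^{NP}(s,u)\big].\tag{2.2}$$

The integrals $I^P$ and $I^{NP}$ are the planar and non-planar scalar double boxes, and $\sum_{\rm cyc}$ runs over cyclic permutations of $s,t,u$. Each loop has the Euclidean measure $\sum_p\int d^d\ell/\pi^{d/2}$. Integrals and mode sums are defined by continuation in $d$, and all expansions are meant order by order in the momenta.

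In this notation the one-loop result of [2] reads

$$A_1=A_1^{(0)}+\sum_{i\ge0}C_iH_i(s,t,u),\qquad H_i=\frac1{(2i+3)!}\sum_{\rm cyc}\sum_{a+b=i}a!\,b!\,s^at^b ,\tag{2.3}$$

$$C_i=\int_0^\infty dL\,L^{3+i-d/2}\,\Theta(L),\qquad \Theta(L)=\sum_{p\ne0}e^{-Lp^2}.\tag{2.4}$$

The superscript $(0)$ denotes the amplitude of the massless $d$-dimensional theory. The first polynomials are $H_0=\frac12$, $H_1=0$, $H_2=\sigma_2/1440$ and $H_3=\sigma_3/36288$. On the circle,

$$C_i=2\,\Gamma(4+i-\tfrac d2)\,\zeta(8+2i-d)\,R^{8+2i-d}.\tag{2.5}$$

The M-theory effective action also contains higher-derivative vertices, which absorb the power divergences. We make the standard assumption that it is local and preserves the Lorentz and parity symmetries of supergravity, so that its vertices have even derivative order. Let $l_{11}$ be the Planck length. A graph with $h$ loops, whose vertices carry $n$ extra derivatives in total, is of order $l_{11}^{9h+n}$ relative to $\mathcal M_{\rm tree}$.

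Tree graphs give $R$-independent contributions to $\mathcal M/\mathcal M_{\rm tree}$. One-loop graphs give odd powers of $l_{11}$; an example is the $l_{11}^{15}$ graph with one $\mathcal R^4$ vertex studied in [5]. The term of order $l_{11}^{18}$ is therefore given by $A_2$, up to an $R$-independent $D^{12}\mathcal R^4$ contact term. Its dependence on the radius involves no unknown coupling.

## 3. Two-loop four-graviton amplitude in $D=11$ supergravity

Give the three lines of the two-loop graph proper times $L_r$ and Kaluza–Klein momenta $p_r$, with $p_1+p_2+p_3=0$. Define

$$x=L_1+L_2+L_3,\qquad \Delta=L_1L_2+L_2L_3+L_3L_1,\qquad y=L_1L_2L_3/\Delta .$$

Let $\rho_i\in[0,1]$ be the fractional position of leg $i$ along its line. For legs 1 and 2 put

$$\xi=\rho_1-\rho_2,\qquad v=\rho_1+\rho_2-1,\qquad \phi=\min(\rho_1,\rho_2)-\rho_1\rho_2 ,$$

and define $\xi',v',\phi'$ in the same way for legs 3 and 4. The Schwinger representation of (2.2) [5,7] is then

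$$A_2=\sum_{p_r}\int_0^\infty d^3L\;\Delta^{2-d/2}\,e^{-\mathcal S}\,P(L),\qquad \mathcal S=\sum_rL_rp_r^2,\tag{3.1}$$

$$\Delta^2P={\rm Sym}\sum_{\rm cyc}s^2\!\int d^4\rho\;e^{yQ+sL_1\phi}\Big(\tfrac12L_1^2L_2^2\,e^{sL_2\phi'}+L_1^2L_2L_3\Big),\tag{3.2}$$

$$Q=-\Big(\sum_i\rho_ik_i\Big)^2=\tfrac s4\big[(v-v')^2-\xi^2-\xi'^2\big]+\tfrac{u-t}2\,\xi\xi' .$$

Sym denotes the average over permutations of the $L_r$. The two terms in (3.2) are the planar and non-planar graphs.

To expand (3.2) we need the moments $\mu_{nab}=\int d^4\rho\,Q^n\phi^a\phi'^b$. They follow from the multinomial theorem and the Beta integral

$$\int d\rho_1d\rho_2\;\phi^a\xi^{2m}v^{2n}=\frac{2\,a!\,(a+n)!\,(2m)!\,(2n)!}{n!\,(2a+2m+2n+2)!},\tag{3.3}$$

while odd powers of $\xi$ or $v$ integrate to zero. The planar terms with exponents $(a,0)$ and $(0,a)$ contain the same moment as the non-planar term. Combining them and using $L_1(L_2+L_3)=\Delta(1-y/L_1)$ gives

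$$P=\frac16\sum_{\rm cyc}s^2\sum_{n\ge0}\frac{y^n}{n!}\Big[\mu_{n00}+\sum_{a\ge1}\frac{s^a\mu_{na0}}{a!}S_a+\frac12\sum_{a,b\ge1}\frac{s^{a+b}\mu_{nab}}{a!\,b!}U_{ab}\Big],\tag{3.4}$$

$$S_a=\sum_rL_r^a\Big(1-\frac y{L_r}\Big)^2,\qquad U_{ab}=\Delta^{-2}\sum_{r\ne r'}L_r^{a+2}L_{r'}^{b+2}.$$

Both $S_a$ and $U_{ab}$ are polynomials in $x,y,\Delta$. For $S_a$ this follows from Newton's identities and $\sum_rL_r^{-1}=1/y$. For $U_{ab}$, write $\Delta^2U_{ab}$ in terms of the elementary symmetric functions $x$, $\Delta$ and $y\Delta$. Its degree in $L_1$ is at least three less than its total degree. Every monomial $x^j\Delta^m(y\Delta)^n$ in it thus has $m+2n\ge3$, and hence $m+n\ge2$.

It follows that $P=\sum_{k\ge2}P_k$, where $P_k$ has degree $k$ in $s,t,u$ and is a *polynomial* in $x,y,\Delta$, homogeneous of degree $k-2$ in the $L_r$.

We now split the sum in (3.1) according to the number of massless lines. If all $p_r$ vanish we get $A_2^{(0)}$. If none vanishes, the graph can be Taylor expanded in the external momenta. If exactly one vanishes, the other two lines form a loop of mass $|p|$, and we use the large-mass expansion [12].

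This expansion expresses a dimensionally regularised graph as a sum over subgraphs which contain all heavy lines and are one-particle irreducible with respect to the light ones. Each subgraph is Taylor expanded in its external momenta. In our case there are two such subgraphs: the heavy loop and the whole graph. Thus

$$A_2=A_2^{(0)}+A_2^{\rm thr}+\sum_{k\ge2}Z[P_k],\qquad Z[f]={\sum_{p_r}}'\int_0^\infty d^3L\,\Delta^{2-d/2}e^{-\mathcal S}f ,\tag{3.5}$$

where $A_2^{\rm thr}$ comes from the heavy-loop subgraph and the prime omits $p_1=p_2=p_3=0$. The sector with one massless line was used at low orders in [13] to extract logarithmic divergences.

**Threshold terms.** In $A_2^{\rm thr}$ the massless integral is scaleless unless the massless line carries two legs, say 1 and 2. It is then a triangle with denominators $\ell^2(\ell-k_1)^2(\ell-k_1-k_2)^2$, and the heavy loop is a box. A term in the expansion of the box containing $\ell^2$ or $(\ell-k_1-k_2)^2$ cancels a propagator and leaves a scaleless integral. The box may therefore be put on shell, with invariants $s$, $t'=-2\ell\cdot k_4$ and $u'=-s-t'$.

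The planar graphs supply the $(s,t')$ and $(s,u')$ boxes. Each occurs twice, because either pair of legs can lie on the massless line. The two non-planar graphs each supply the $(t',u')$ box. The numerator of the triangle is thus $2\sum_iC_iH_i(s,t',u')$.

Since $k_4^2=0$, the loop integration with Feynman parameters $\alpha_1+\alpha_2+\alpha_3=1$ simply replaces $\ell$ in this numerator by $(\alpha_2+\alpha_3)k_1+\alpha_3k_2$. We obtain $A_2^{\rm thr}=\sum_iC_iT_i$, with

$$T_i=2\Gamma(3-\tfrac d2)\sum_{\rm cyc}s^2(-s)^{\frac d2-3}\int d^2\alpha\,(\alpha_1\alpha_3)^{\frac d2-3}H_i(s,\;\alpha_2t-\alpha_3s,\;\alpha_2u-\alpha_1s).\tag{3.6}$$

These integrals are given by (3.3) with $a=\frac d2-3$. The correspondence is $\alpha_1\alpha_3=\phi$, $\alpha_2=|\xi|$, $\alpha_1-\alpha_3=v$ and $\int d^2\alpha=\frac12\int d\rho_1d\rho_2$.

**Local terms.** Let $f$ be a symmetric homogeneous polynomial in the $L_r$ divided by a power of $\Delta$. Introduce the symmetric matrix $Y$ with

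$$Y_{11}=L_1+L_3,\qquad Y_{22}=L_2+L_3,\qquad Y_{12}\equiv\eta=L_3 .$$

Then $\Delta=\det Y$ and $\mathcal S=Y_{11}p_1^2+Y_{22}p_2^2+2\eta\,p_1\cdot p_2$.

In a term of $Z[f]$ with $p_3=0$, the $L_3$ integral is undamped and is defined by continuation. Put $L_*=L_1L_2/(L_1+L_2)$, so that $\Delta=(L_1+L_2)(L_3+L_*)$. For integer $c\ge0$,

$$\int_0^\infty\frac{L_3^c\,dL_3}{(L_3+L_*)^\beta}=\frac{c!\;L_*^{c+1-\beta}}{(\beta-1)\cdots(\beta-c-1)}=-\int_{-L_*}^0\frac{L_3^c\,dL_3}{(L_3+L_*)^\beta},\tag{3.7}$$

where each integral is continued from its own domain of convergence. Such a term is therefore *minus* the integral over the region $\{Y>0,\ L_3<0\}$. We treat $p_1=0$ and $p_2=0$ in the same way.

After this replacement, all integrals and sums in $Z[f]$ converge absolutely for sufficiently negative ${\rm Re}\,d$. The integrands then vanish to high order at $\Delta=0$. We work in this domain and continue in $d$ at the end.

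Let $E=\sum_rL_r\partial/\partial L_r$. The Laplacian on the hyperboloids $\Delta={\rm const}$ is

$$\mathcal D=E(E+1)-\Delta\,\big(4\,\partial_{Y_{11}}\partial_{Y_{22}}-\partial_\eta^2\big).\tag{3.8}$$

It commutes with functions of $\Delta$ and with permutations of the $L_r$, and it is symmetric with respect to $d^3L$. In Green's formula for $\int(f\,\mathcal Dg-g\,\mathcal Df)$, the face $\eta=0$ of a region $\eta>0$ contributes

$$\int dL_1dL_2\;\Delta\,(g\,\partial_\eta f-f\,\partial_\eta g).$$

The terms with $p_3=0$ contribute the same expression, because the reversed normal compensates the sign in (3.7). The terms with $p_1=0$ or $p_2=0$ have no such face.

On this face $p_1$ and $p_2$ therefore run independently over all non-zero values. The sum of $e^{-\mathcal S}$ is $\Theta(L_1)\Theta(L_2)$, and the sum of $\partial_\eta e^{-\mathcal S}$ vanishes under $p_2\to-p_2$. The three faces contribute equally, so

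$$\widetilde Z[f]-Z[\mathcal Df]=3B[f],\tag{3.9}$$

$$B[f]=\int_0^\infty dL_1dL_2\,(L_1L_2)^{3-d/2}\,\Theta(L_1)\Theta(L_2)\;\partial_\eta f\big|_{\eta=0}.$$

Here $\widetilde Z$ is $Z$ with $e^{-\mathcal S}$ replaced by $\mathcal De^{-\mathcal S}$.

### 3.1 Compactification on a circle

From (3.8),

$$\mathcal De^{-\mathcal S}=\Big[E(E+1)-4\Delta\big(p_1^2p_2^2-(p_1\cdot p_2)^2\big)\Big]e^{-\mathcal S}.\tag{3.10}$$

On a circle the second term vanishes. If $f$ has degree $k-2$, integration by parts replaces $E$ by $-(k+5-d)$. There is no boundary term, since the integration regions are cones. Hence $\widetilde Z[f]=X_kZ[f]$, and (3.9) gives

$$Z[P_k]=3B\big[(X_k-\mathcal D)^{-1}P_k\big],\qquad X_k=(k+5-d)(k+4-d).\tag{3.11}$$

To compute the inverse, use $Y_{11}Y_{22}=\Delta+\eta^2$ to expand $P_k$ in the monomials

$$e_{\omega,c}=Y_{11}^{\,\omega}\,\eta^c\,\Delta^{(k-2-\omega-c)/2},\qquad \omega,c\ge0,\quad \omega+c\equiv k\ ({\rm mod}\ 2),$$

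together with their images under $Y_{11}\leftrightarrow Y_{22}$ for $\omega>0$. A monomial and its image have the same coefficient. At fixed $\eta$ and $\Delta$, the variables

$$x=Y_{11}+Y_{22}-\eta,\qquad y=\eta+\eta^2(\eta-x)/\Delta$$

are linear in $Y_{11}+Y_{22}$. Since $P_k$ is a polynomial in $x,y,\Delta$, only $\omega\le k-2$ and $\omega+c\le3(k-2)$ occur.

The Laplacian is triangular in this basis:

$$\mathcal De_{\omega,c}=(\omega+c)(\omega+c+1)\,e_{\omega,c}+c(c-1)\,e_{\omega,c-2}.\tag{3.12}$$

The functional $B$ vanishes on $e_{\omega,c}$ unless $c=1$. In that case (2.4) gives

$$B[e_{\omega,1}]=C_iC_j,\qquad i+j=k-3,\quad i-j=\omega .\tag{3.13}$$

For odd $c$, the parity condition sharpens the bound on $\omega$ to $\omega\le k-3$. Thus $j\ge0$, and only the coefficients $C_i$ of (2.3) appear. In particular $Z[P_2]=0$.

Let $f^{(k)}_{\omega,l}$ be the coefficient of $e_{\omega,2l+1}$ in $P_k$. Setting $\Delta=1$ and $Y_{11}=z$, it is a coefficient of a Laurent polynomial:

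$$f^{(k)}_{\omega,l}=[z^\omega\eta^{2l+1}]\,P_k\Big|_{\,x=z+(1+\eta^2)/z-\eta,\;\;y=\eta+\eta^3-\eta^2x,\;\;\Delta=1}.\tag{3.14}$$

By (3.12),

$$(X-\mathcal D)^{-1}e_{\omega,c}=\frac{e_{\omega,c}+c(c-1)\,(X-\mathcal D)^{-1}e_{\omega,c-2}}{X-(\omega+c)(\omega+c+1)} .\tag{3.15}$$

Iterating down to $c=1$ gives $3B[(X-\mathcal D)^{-1}P_k]=\sum_{i+j=k-3}C_iC_jW_{ij}(X)$, where $W_{ij}$ is the finite sum

$$W_{ij}(X)=3\sum_{l\ge0}\frac{(2l+1)!\;f^{(i+j+3)}_{\omega,l}}{\prod_{m=0}^{l}\big[X-(\omega+2m+1)(\omega+2m+2)\big]},\qquad\omega=|i-j| .\tag{3.16}$$

Collecting (3.5), (3.6) and (3.11), the two-loop amplitude on the circle is

$$\boxed{\;A_2=A_2^{(0)}+\sum_{i\ge0}C_i\,T_i+\sum_{i,j\ge0}C_iC_j\,W_{ij}\big(X_{i+j+3}\big)\;}\tag{3.17}$$

At any order in momenta, the contribution of the massive modes is a finite sum with no integral or lattice sum left to do. The massless term $A_2^{(0)}$ is independent of $R$ and homogeneous of degree $d-5$ in $s,t,u$. We leave it in the form (2.2).

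### 3.2 The limit of ten non-compact dimensions

Put $d=10-2\epsilon$, and let $A_{2,k}$ be the part of (3.17) of degree $k$. It consists of the local terms with $i+j=k-3$, the threshold term $C_{k-4}T_{k-4}$ for $k\ge4$, and $A_2^{(0)}$ for $k=5$. From (2.5), $C_0\to c_0=\zeta(3)/(\pi R)^2$. Up to relative corrections of order $\epsilon^2$,

$$C_1=-\Gamma(\epsilon)R^{2\epsilon}(1+2\epsilon\chi_1),\qquad C_i=c_i\,\Gamma(1+\epsilon)R^{2\epsilon}(1+2\epsilon\chi_i)\quad(i\ge2),\tag{3.18}$$

$$c_i=2\,(i-2)!\,\zeta(2i-2)R^{2i-2},\qquad\chi_1=\ln2\pi,\qquad\chi_i=\frac{\zeta'(2i-2)}{\zeta(2i-2)}+\frac12\sum_{n=1}^{i-2}\frac1n .$$

At $\epsilon=0$, a denominator in (3.16) vanishes only for $m=\min(i,j)-2$. Thus $W_{i0}$ and $W_{i1}$ are finite, while $W_{ij}=w_{ij}/\epsilon+O(1)$ for $i,j\ge2$.

The amplitude is infrared finite, and its ultraviolet poles are those of the uncompactified theory. In eleven dimensions there is no one-loop pole, and the two-loop pole has degree six [4]. The poles of $A_{2,k}$ must therefore cancel for $k\ne6$. For $k\ge7$ this means

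$$c_{k-4}\big(\epsilon T_{k-4}-2W_{k-4,1}\big)_{\epsilon=0}+{\sum}^*c_ic_jw_{ij}=0,\tag{3.19}$$

where $\sum^*$ runs over $i,j\ge2$ with $i+j=k-3$. Inserting (3.18) in (3.17) and using (3.19), we find that Euler's constant drops out and that, for every $k\ge7$,

$$\begin{aligned}A_{2,k}={}&-c_{k-4}\sum_{\rm cyc}s^4\ln(-4\pi^2R^2s)\int d^2\alpha\,(\alpha_1\alpha_3)^2H_{k-4}+2c_0c_{k-3}W_{k-3,0}\\&+2{\sum}^*c_ic_jw_{ij}\,(\chi_i+\chi_j-\chi_1-\chi_{k-4})\\&+[\epsilon^0]\Big\{\frac{c_{k-4}}\epsilon\big(\hat T_{k-4}-2W_{k-4,1}\big)+{\sum}^*c_ic_jW_{ij}\Big\}.\end{aligned}\tag{3.20}$$

The arguments of $H_{k-4}$ are as in (3.6). The polynomial $\hat T_i$ is $T_i/\Gamma(\epsilon)$ with the factor $(-s)^{-\epsilon}$ and its crossed versions removed.

The last line of (3.20) is $(\pi R)^{2k-10}$ times a polynomial with rational coefficients. So, apart from the displayed logarithms, the coefficients of $A_{2,k}/(\pi R)^{2k-10}$ are rational linear combinations of

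$$1,\qquad\zeta(3),\qquad\ln2\pi,\qquad\zeta'(2n)/\zeta(2n)\quad(1\le n\le k-5).\tag{3.21}$$

The values $\zeta(5),\zeta(7),\dots$ would come from $C_{-1},C_{-2},\dots$. These are excluded by the bound $\omega\le k-3$.

We now evaluate the orders $k\le7$. Equations (3.3) and (3.4) give

$$P_3=\frac{\sigma_3\hat P_3}{72},\quad P_4=\frac{\sigma_4\hat P_4}{4320},\quad P_5=\frac{\sigma_5\hat P_5}{907200},\quad P_6=\frac{\sigma_6\hat P_6+3(stu)^2\hat P_6'}{3\cdot10!},\quad P_7=\frac{\sigma_7\hat P_7}{42\cdot11!},$$

where, at $\Delta=1$,

$$\begin{aligned}\hat P_3&=x-5y,\\ \hat P_4&=4x^2-22xy+32y^2-3,\\ \hat P_5&=45x^3-285x^2y+347xy^2-145y^3-65x+250y,\\ \hat P_6&=24x^4-174x^3y+240x^2y^2-168xy^3+516y^4-51x^2+288xy-321y^2+14,\\ \hat P_6'&=-30x^2y^2+244xy^3-1010y^4+32y^2 .\end{aligned}$$

The integrands at these orders were first obtained in [6,7], and $P_3,P_4,P_5$ agree with the form given in [14]. The next one is

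$$\begin{aligned}\hat P_7={}&140S_5+308U_{41}+462U_{32}+y\,(56S_4+231U_{31}+154U_{22})\\&+y^2(488S_3+572U_{21})+y^3(650S_2+429U_{11})+1416y^4S_1+3696y^5\\={}&140x^5-1148x^4y+1671x^3y^2-677x^2y^3+890xy^4+1140y^5\\&-392x^3+2751x^2y-4028xy^2+2451y^3+238x-840y .\end{aligned}$$

Applying (3.14) to the hatted polynomials gives the coefficients needed below.

| Polynomial | $\omega$ | $-\hat f_{\omega,l}$ for $l=0,1,2,\dots$ |
|---|---|---|
| $\hat P_3$ | 0 | 6, 10 |
| $\hat P_4$ | 1 | 30, 130, 128 |
| $\hat P_5$ | 2 | 420, 1834, 2170, 870 |
| $\hat P_5$ | 0 | 525, 4830, 10836, 9208, 2900 |
| $\hat P_6$ | 1 | 420, 4620, 15792, 34848, 50232, 28896 |
| $\hat P_6'$ | 1 | 0, −420, −9324, −50436, −94844, −56560 |
| $\hat P_7$ | 4 | 1848, 10230, 13728, 8976, 2310, −11400 |
| $\hat P_7$ | 2 | 3465, 43230, 128469, 159588, 66550, −123320, −136800 |
| $\hat P_7$ | 0 | 4312, 57596, 238392, 446028, 355256, −175236, −556220, −287280 |

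**Orders $k=3$ and $k=4$.** Equation (3.16) gives

$$W_{00}=-\frac{\sigma_3}{4(X-12)},\qquad W_{10}=-\frac{\sigma_4\,(X-10)(X-26)}{48\,(X-6)(X-20)(X-42)} .\tag{3.22}$$

To the required order, $W_{00}=\sigma_3/24$, $W_{10}=\frac{\sigma_4}{720}(1-\frac{59}{60}\epsilon)$ and $\hat T_0=\frac{\sigma_4}{360}(1+\frac{17}5\epsilon)$. The poles of $C_0(2C_1W_{10}+T_0)$ cancel, and

$$A_{2,3}=\frac{\zeta(3)^2\,\sigma_3}{24\pi^4R^4},\qquad A_{2,4}=\frac{\zeta(3)}{360\pi^2R^2}\sum_{\rm cyc}s^4\Big[\frac{263}{60}-\ln(-4\pi^2R^2s)\Big].\tag{3.23}$$

This fixes the scale of the $D^8\mathcal R^4$ logarithm.

**Order $k=5$.** Here $T_1=0$, $W_{20}=\sigma_5/20250$ and $W_{11}=\frac{13\sigma_5}{777600}\,\epsilon\,(1-\frac{91721}{32760}\epsilon)$. Hence

$$A_{2,5}=A_2^{(0)}+\frac{13\,\sigma_5}{777600}\Big[\frac1\epsilon-2\gamma_E+4\ln(2\pi R)-\frac{91721}{32760}\Big]+\frac{\zeta(3)\,\sigma_5}{30375}.\tag{3.24}$$

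The pole of the ten-dimensional amplitude $A_2^{(0)}$ is $-13\,stu\,\sigma_2/(12\cdot25920\,\epsilon)$ [4]. Since $\sigma_5=\frac52stu\,\sigma_2$, it is cancelled exactly.

**Order $k=6$.** At $\epsilon=0$,

$$W_{21}=\frac{3466\,\sigma_6-661\,(stu)^2}{1430\cdot10!},\qquad\hat T_2=\frac1{10!}\sum_{\rm cyc}s^4(22s^2-tu).$$

Therefore

$$A_{2,6}=\pi^2R^2\Big[\frac{438\,\sigma_6-53\,(stu)^2}{48\cdot5791500}\Big(\frac1\epsilon+4\ln R\Big)-\sum_{\rm cyc}\frac{s^4(22s^2-tu)}{3\cdot10!}\ln(-4\pi^2R^2s)+\dots\Big].\tag{3.25}$$

The dots stand for an $R$-independent polynomial, which can be absorbed in the contact term of Section 2. With our measure, decompactification produces a factor $\pi R^2$. After removing it, the pole in (3.25) is precisely the $D=11$ divergence found in [4], in both kinematic structures.

**Order $k=7$.** In units of $\sigma_7/(56\cdot11!)$, the last three rows of the table give

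$$W_{40}=\frac{223100}{1547},\qquad w_{22}=-\frac{57344}{3315},\qquad 2W_{31}-5\epsilon W_{22}=\frac{4840}{21}-\frac{5153100299}{2761395}\,\epsilon .$$

Independently, (3.6) gives

$$\begin{aligned}\hat T_3&=\sum_{\rm cyc}\frac{s^5}{60963840}\Big[(6s^2+tu)\Big(1+\frac{17}5\epsilon\Big)-\frac\epsilon{28}(8s^2-15tu)\Big]\\&=\frac{\sigma_7}{56\cdot11!}\Big(\frac{4840}{21}+\frac{38159}{49}\,\epsilon\Big).\end{aligned}$$

Since $c_2^2=5c_3$, the condition (3.19) holds, which checks the rows $\omega=0$ and $\omega=2$. The row $\omega=4$ is checked at $d=16-2\epsilon$. There $C_4\simeq-1/\epsilon$, $W_{40}=5\sigma_7/11!$ and $T_0\simeq10\sigma_7/(11!\,\epsilon)$, so the poles cancel again.

Equation (3.20) now yields the $D^{14}\mathcal R^4$ term:

$$\begin{aligned}A_{2,7}=\frac{\pi^4R^4}{45}\bigg\{&\frac{\sigma_7}{7\cdot11!}\bigg[\frac{223100}{32487}\,\zeta(3)+\frac{19240787}{56355}+\frac{14336}{663}\Big(\ln2\pi+\frac{\zeta'(4)}{\zeta(4)}-2\frac{\zeta'(2)}{\zeta(2)}\Big)\bigg]\\&-\frac1{60963840}\sum_{\rm cyc}s^5(6s^2+tu)\ln(-4\pi^2R^2s)\bigg\}.\end{aligned}\tag{3.26}$$

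It is finite and contains no subtraction constant.

### 3.3 Compactification on a 2-torus

On a torus of area $4\pi^2\mathcal V$ and complex structure $\Omega$, the masses are $p^2=|m+n\Omega|^2/(\mathcal V\Omega_2)$. Then

$$C_i=2\,\Gamma(a_i)\,\zeta(2a_i)\,\mathcal V^{a_i}E_{a_i}(\Omega),\qquad a_i=4+i-\tfrac d2,\tag{3.27}$$

where $E_a=\Omega_2^a+\dots$ is the Eisenstein series. Equations (3.5), (3.6) and (3.9) hold unchanged. At $d=9$ all $C_i$ and $T_i$ are finite, so (3.6) gives the threshold terms directly.

For the local terms, write $\mathcal S={\rm tr}(YMGM^T)$, where $G$ is the inverse torus metric and $M$ is the integer matrix of mode numbers. Equation (3.10) becomes

$$\mathcal De^{-\mathcal S}=\big[\mathcal S^2-2\mathcal S-4\det Y\det G\,(\det M)^2\big]e^{-\mathcal S}.$$

This is symmetric under $Y\leftrightarrow G$, $M\to M^T$. Hence $\mathcal De^{-\mathcal S}=\Delta_\Omega e^{-\mathcal S}$, with $\Delta_\Omega=\Omega_2^2(\partial_{\Omega_1}^2+\partial_{\Omega_2}^2)$, and so $\widetilde Z=\Delta_\Omega Z$.

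The diagonal entries in each chain (3.12) are distinct, so $\mathcal D$ is diagonalisable. Write $P_k=\sum_rP_{k,r}$, where $\mathcal DP_{k,r}=r(r+1)P_{k,r}$ and $r=3k-6,\,3k-8,\dots\ge0$. Each $P_{k,r}$ is the residue of $(X-\mathcal D)^{-1}P_k$ at $X=r(r+1)$. The local term of degree $k$ is $\sum_r\mathcal E_{k,r}$ with $\mathcal E_{k,r}=Z[P_{k,r}]$, and (3.9) gives

$$\big[\Delta_\Omega-r(r+1)\big]\,\mathcal E_{k,r}=\sum_{i+j=k-3}C_i(\Omega)\,C_j(\Omega)\;\mathop{\rm Res}_{X=r(r+1)}W_{ij}(X).\tag{3.28}$$

The right-hand side is regular at $d=9$, so the finite part of $\mathcal E_{k,r}$ obeys the same equation there.

For $k=3$, (3.22) gives $(\Delta_\Omega-12)\mathcal E_{3,3}=-\sigma_3(C_0H_0)^2$, which is the $D^6\mathcal R^4$ equation of [6]. Equations of this type were found for the amplitude with $k\le6$ in [7], and for the individual eigenfunctions in [9]. Equation (3.28) specifies the combination which occurs in the amplitude for every $k$. We do not attempt to solve it here.

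## 4. Remarks on the string theory interpretation

In type IIA variables $R=g_s\sqrt{\alpha'}$ and $\kappa_{10}^2=64\pi^7g_s^2\alpha'^4$, so that $\lambda=\pi^2g_s^2\alpha'^4/16$. The term $\lambda^2A_{2,k}$ scales as $g_s^{2(k-3)}$, up to logarithms. It has the weight of a genus $k-3$ correction to $D^{2k}\mathcal R^4$, whereas the one-loop term of [2] has the weight of genus $k$.

The terms $c_0H_0$ and $A_{2,3}$ give the following $g_s$-independent contribution to the bracket in (2.1):

$$1+2\zeta(3)\Big(\frac{\alpha'}4\Big)^3stu+2\zeta(3)^2\Big(\frac{\alpha'}4\Big)^6(stu)^2 .\tag{4.1}$$

These are the first terms of the factor $\exp[2\zeta(3)(\alpha'/4)^3stu]$ in the tree-level string amplitude. This agrees with [6] and checks the normalisation.

For $k\ge4$ the interactions are not known to be protected. The expansion in $l_{11}/R$ requires $g_s\gg1$, so our results are terms in the strong-coupling expansion of the type IIA amplitude. We do not claim that they equal world-sheet integrals of genus $k-3$. Indeed, the logarithms in (3.20) and (3.23) have the argument $-4\pi^2g_s^2\alpha's$, while an amplitude of fixed genus contains no $\ln g_s$ in the string frame. Any proposal for the exact type IIA amplitude must reproduce (3.17) at large $g_s$ and fixed $sR^2$, up to the $D^{12}\mathcal R^4$ contact term of Section 2.
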